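\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{claim}[Thm]{Claim}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\pit{{\mathbb P}}
\def\E{{\mathcal E}}
\def\Kb{{\overline K}}

\title[Thimbles and Chow groups mod $\ell$]{Thimbles and Chow groups mod $\ell$ of products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Diaz's theorem that a product of at least three very general complex elliptic curves has infinite Chow groups modulo every prime. It uses only periods of holomorphic $2$-forms on elliptic surfaces, and it treats all primes at once.
\end{abstract}
\maketitle

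\section{Introduction}
Schoen \cite{S1}, \cite{S2} discovered that the Chow group mod $\ell$ of a smooth complex projective variety can be infinite. For a very general principally polarized Abelian threefold, this was proved for almost all $\ell$ by Rosenschon and Srinivas \cite{RS} and for all $\ell$ by Totaro \cite{T}. The purpose of this note is to give an elementary proof of the following theorem of Diaz \cite{D1}, \cite{D2}.

\begin{Thm}\label{main}
For very general complex elliptic curves $E_1,\dots,E_n$, every prime $\ell$ and every $d$ with $2\le d\le n-1$, the group
\[ CH^d(E_1\times\dots\times E_n)\otimes\zit/\ell \]
is infinite.
\end{Thm}

\noindent The only genericity we use is that $j(E_1)$ is transcendental over $\qit(j(E_2),j(E_3))$. The argument also shows that $CH^d(E_1\times\dots\times E_n)$ has a free Abelian direct summand of infinite rank; see the Appendix.

Everything comes down to codimension $2$ cycles on $A=E_1\times S$, where $S=E_2\times E_3$. We view $E_1$ as the geometric generic fiber of an elliptic surface. A cycle on $A$ then spreads out to a correspondence between $S$ and some base change of that surface, and we apply this correspondence to the holomorphic $2$-form of $S$. The $2$-forms so obtained make up a quotient $M$ of $CH^2(A)$, about which we prove two things. First, the elements of $M$ that live on any one elliptic surface form a finitely generated group. The reason is that Lefschetz thimbles lift to every base change, so that their periods cannot acquire denominators. Second, $M$ has infinite rank, because isogenies turn one non-zero form into forms with different orders of vanishing at a cusp. Together these give the theorem, and $\ell$ enters only in that last deduction.

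The proofs in \cite{D1} and \cite{D2} follow those of \cite{RS} and \cite{T}. They obtain non-divisibility from a normal function, using the $p$-adic theorem of Bloch and Esnault \cite{BE}, the Merkurjev--Suslin theorem and Galois descent. They then obtain infinitude from the ramification of fields of definition over modular varieties, using the Borel density theorem. Later examples, such as Scavia's \cite{Sc}, also build on \cite{BE}; see the introduction of \cite{CTS}. None of these tools appears below. Apart from basic properties of Chow groups and Hodge structures, we need only resolution of surface singularities, Kodaira's description of a fiber of type $I_e$, and the classical modular equation.

Several of our ingredients are borrowed. Testing cycles against $2$-forms goes back to Mumford \cite{M} and Bloch--Srinivas \cite{BS}. An elliptic pencil on the Kummer surface of $S$ is already used in \cite{D1} to show that a cycle is non-zero, and Kahn \cite{Ka} studies the analogous cycles for Lefschetz pencils. Producing new cycles by isogenies is Nori's idea \cite{N}. Gabber \cite[Appendice]{CT} and Schoen \cite{S3} showed that degenerating a generic elliptic factor yields non-vanishing results that survive all field extensions. Describing the homology of an elliptic surface by thimbles is classical (see, for example, \cite{P}). The step that we have not found in the literature is Proposition \ref{lift} and its use in place of \cite{BE}.

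\section{Construction of the Kummer cycle}\label{construction}
Let $E_2$ and $E_3$ be arbitrary complex elliptic curves, written in Legendre form:
\[ E_2:\ y_2^2=x_2(x_2-1)(x_2-\lambda),\qquad E_3:\ y_3^2=x_3(x_3-1)(x_3-\mu), \]
with $\lambda,\mu\neq 0,1$. Fix a holomorphic $2$-form $\omega\ne0$ on $S=E_2\times E_3$. The Kummer surface of $S$ has function field $\cit(x_2,x_3,y_2y_3)$. This field is also generated by $x=x_2$, $t=x_3/x_2$ and $y=y_2y_3/x_2$, which satisfy
\begin{equation}\label{pencil}
y^2=t(x-1)(x-\lambda)(tx-1)(tx-\mu).
\end{equation}
This is one of the standard elliptic pencils on the Kummer surface \cite{KS}. It defines an elliptic curve $\E$ over $K=\cit(t)$, with origin $(x,y)=(1,0)$. At $t=1$ it becomes the nodal curve $y^2=(x-1)^2(x-\lambda)(x-\mu)$, so $\E$ has multiplicative reduction there. In particular, its $j$-invariant $J(t)$ is not constant.

Fix an algebraic closure $\Kb$ and consider the Abelian threefold
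\[ A:=\E_{\Kb}\times_{\cit}S \]
over $\Kb$. The letters $L,L'$ will denote finite extensions of $K$ in $\Kb$, and $B_L$ the smooth projective curve with function field $L$. A \emph{model over $L$} is a smooth complex projective surface $X$ with a morphism $\pi:X\to B_L$ whose generic fiber is identified with $\E_L$. If $X'$ is a model over $L'\supset L$, there is a natural dominant rational map $X'\dashrightarrow X$, which we call the \emph{projection}. It becomes a morphism after blowing up points of $X'$.

We recall the shape of a multiplicative fiber (\cite[\S\S8--9]{Ko}; see also \cite[Chapter V]{BHPV}). Let $X$ be the relatively minimal model over $L$ and let $o\in B_L$ lie over $t=1$. The fiber $X_o$ is reduced, of type $I_e$ for some $e\geq1$. There are a coordinate disc $\Delta=\{|s|<\varepsilon\}$ centered at $o$, with $\varepsilon<1$, and a holomorphic map over $\Delta$
\begin{equation}\label{tate}
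u:\Delta\times\cit^*\longrightarrow X,\qquad (s,w)\longmapsto u(s,w),
\end{equation}
which induces an isomorphism of elliptic curves $\cit^*/s^{e\zit}\cong X_s$ for each $s\ne0$ and maps $\{0\}\times\cit^*$ isomorphically onto a component of the smooth locus of $X_o$.

Now let $X_K$ be the relatively minimal model over $K$. It is birational to the Kummer surface. Hence there are a blow-up $\sigma:\widetilde S\to S$, a morphism $p:\widetilde S\to X_K$ of degree $2$, and a holomorphic $2$-form $\omega_0\neq0$ on $X_K$ with $p^*\omega_0=\sigma^*\omega$. The cycle from which we start is
\[ \Gamma:=(p,\sigma)_*[\widetilde S]\in CH^2(X_K\times S). \]

\section{The $2$-form of a cycle}
All models have their function fields inside $F:=\Kb(\E)$. For a model $X$ over $L$, put
\[ V_L:=H^0(X,\Omega_X^2)\subset\Omega^2_{F/\cit}. \]
This complex vector space does not depend on the choice of $X$. For $L\subset L'$ we have $V_L\subset V_{L'}$, the inclusion being pullback by the projection.

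\begin{Obs}\label{open}
A holomorphic $2$-form on $X$ whose cohomology class vanishes on a non-empty Zariski open set $U\subset X$ is zero.
\end{Obs}
\noindent Indeed, the kernel of $H^2(X,\cit)\to H^2(U,\cit)$ is spanned by classes of curves, and these have type $(1,1)$.

A cycle $Z\in CH^2(X\times S)$ restricts to a cycle $Z_{\Kb}\in CH^2(A)$. It also induces a morphism of Hodge structures $Z^*:H^2(S,\zit)\to H^2(X,\zit)$, and hence a form $Z^*\omega\in V_L$. Since $Z^*$ is defined over $\zit$, all periods of $Z^*\omega$ lie in the finitely generated group
\[ \Lambda:=\Big\{\int_\beta\omega\ \Big|\ \beta\in H_2(S,\zit)\Big\}\subset\cit. \]
For the Kummer cycle we find
\begin{equation}\label{nonzero}
\Gamma^*\omega=p_*\sigma^*\omega=p_*p^*\omega_0=2\omega_0 .
\end{equation}

\begin{Lem}\label{phi}
There is a unique homomorphism $\Phi:CH^2(A)\to\Omega^2_{F/\cit}$ such that $\Phi(Z_{\Kb})=Z^*\omega$ for every model $X$ and every $Z\in CH^2(X\times S)$.
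\end{Lem}
\begin{proof}
We have $CH^2(A)=\varinjlim_L CH^2(\E_L\times_\cit S)$, and $CH^2(X\times S)\to CH^2(\E_L\times_\cit S)$ is surjective for every model $X$ over $L$. So every class has the form $Z_{\Kb}$. Pulling $Z$ back by a projection changes neither $Z_{\Kb}$ nor the element $Z^*\omega$ of $\Omega^2_{F/\cit}$. Any two cycles can thus be moved to a common model, and it suffices to show that $Z_{\Kb}=0$ implies $Z^*\omega=0$.

After enlarging $L$, we may assume that $Z$ vanishes on $\E_L\times_\cit S$, hence on $U\times S$ for some non-empty Zariski open $U\subset X$. Then the class of $Z^*\omega$ vanishes on $U$, and Observation \ref{open} applies.
\end{proof}

\noindent We set
\[ M:=\Phi(CH^2(A)),\qquad M_L:=M\cap V_L, \]
so that $M$ is the directed union of the $M_L$. Note that an element of $M_L$ is a form defined over $L$, but the cycle it comes from may require a much larger field.

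\section{Finite generation of $M_L$}
Fix $L$ and let $\pi:X\to B=B_L$ be the relatively minimal model. Let $B^\circ\subset B$ be the set of points with smooth fiber, and put $X^\circ=\pi^{-1}(B^\circ)$. Homology is taken with integer coefficients. The point of the next statement is that $m$ does not depend on $L'$.

\begin{Prop}\label{lift}
There is an integer $m\ge1$ with the following property. For every $L'\supset L$ there is a model $X'$ over $L'$, whose projection is a morphism $f:X'\to X$, such that
\[ m\cdot\operatorname{im}\big(H_2(X^\circ)\to H_2(X)\big)\subset f_*H_2(X'). \]
\end{Prop}
\begin{proof}
Take $o$, $\Delta$ and $u$ as in (\ref{tate}), and fix $b\in\Delta\setminus\{o\}$. The map $u(0,\cdot)$ extends to a morphism $\nu:\pit^1\to X_o$. By a \emph{thimble} we mean a continuous map $\theta:\{w\in\cit:|w|\le2\}\to X$ such that
\[ \theta(w)=\nu(w)\ \text{ for }|w|\le1,\qquad \pi(\theta(w))=c(|w|)\ \text{ for }1\le|w|\le2, \]
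where $c:[1,2]\to B$ is a finite-to-one path from $o$ to $b$ with $c((1,2])\subset B^\circ$. In words, a thimble is a fixed disc in $X_o$ whose boundary is then dragged along a path into $X_b$. Let $P\subset H_2(X,X_b)$ be the subgroup generated by the classes of all thimbles.

\begin{claim}\label{span}
For some $m\ge1$, the group $P$ contains $m$ times the image of $H_2(X^\circ,X_b)$ in $H_2(X,X_b)$.
\end{claim}
\begin{proof}[Proof of Claim]
The punctured surface $B^\circ$ deformation retracts onto a wedge of finitely many embedded loops $c_i$ based at $b$, and $X^\circ\to B^\circ$ is a fiber bundle. Dragging $1$-cycles around $c_i$ defines a homomorphism $T_i:H_1(X_b)\to H_2(X^\circ,X_b)$. By excision,
\[ H_2(X^\circ,X_b)\cong\bigoplus_i H_2\big([0,1]\times X_b,\{0,1\}\times X_b\big)\cong\bigoplus_iH_1(X_b), \]
and the $T_i$ are the inclusions of the summands. A thimble $\theta$ can be prolonged around $c_i$, and the result is a thimble of class $[\theta]+T_i(\partial[\theta])$. It follows that the image of $T_i(\partial P)$ in $H_2(X,X_b)$ lies in $P$, and that the monodromy of each $c_i$ maps $\partial P\subset H_1(X_b)\cong\zit^2$ into itself. It is therefore enough to prove that $\partial P$ has rank $2$; we can then take $m$ to be its index.

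Using $u$ over the segment from $o$ to $b$, we get a thimble whose boundary is the unit circle in $X_b=\cit^*/b^{e\zit}$. So $\partial P\neq0$. Suppose that $\partial P$ has rank $1$. Then, in a suitable oriented basis of $H_1(X_b)$, all monodromy matrices have the form $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. The period ratio $\tau$ of the fibers, which lies in the upper half plane, is then well defined on $B^\circ$ modulo $\zit$. Thus $\exp(2\pi\sqrt{-1}\,\tau)$ is a bounded holomorphic function on $B^\circ$. It extends to $B$ and is constant, contradicting the fact that $J$ is not constant.
\end{proof}

Now let $L'\supset L$ be given and put $B'=B_{L'}$. Let $X'$ be a projective resolution of $X\times_BB'$ that is an isomorphism over the smooth locus. This locus contains every point at whose image in $X$ the map $\pi$ is smooth. Choose $b'\in B'$ over $b$. Then $f$ maps the fiber $X'_{b'}$ isomorphically onto $X_b$.

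\begin{claim}\label{thimbles}
$P\subset f_*H_2(X',X'_{b'})$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\theta$ be a thimble over the path $c$. As $c$ meets the branch locus of $B'\to B$ at only finitely many times, it lifts to a path $c':[1,2]\to B'$ ending at $b'$. Extend $c'$ to be constant on $[0,1]$. For $w\ne0$ the map $\pi$ is smooth at $\theta(w)$, so
\[ \theta'(w):=\big(\theta(w),c'(|w|)\big) \]
defines a continuous map $\{0<|w|\le2\}\to X'$. For $|w|\le1$ it agrees with the morphism $\cit^*\to X'$, $w\mapsto(\nu(w),c'(1))$, which extends over $w=0$ because $X'$ is projective. We obtain a disc $\theta'$ in $X'$ with boundary in $X'_{b'}$ and $f\circ\theta'=\theta$.
\end{proof}

Finally, let $\alpha\in H_2(X)$ come from $H_2(X^\circ)$. By the two claims, the image of $m\alpha$ in $H_2(X,X_b)$ equals $f_*\beta$ for some $\beta\in H_2(X',X'_{b'})$. We have $f_*\partial\beta=0$ in $H_1(X_b)$, so $\partial\beta=0$ and $\beta$ comes from a class $\alpha'\in H_2(X')$. The difference $m\alpha-f_*\alpha'$ comes from $H_2(X_b)=f_*H_2(X'_{b'})$. Hence $m\alpha\in f_*H_2(X')$.
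\end{proof}

\begin{Cor}\label{fg}
The group $M_L$ is finitely generated.
\end{Cor}
\begin{proof}
Let $\eta=\Phi(z)\in M_L$. Choose $L'\supset L$ over which $z$ is defined, take $f:X'\to X$ as in Proposition \ref{lift}, and write $z=Z_{\Kb}$ with $Z\in CH^2(X'\times S)$. Then $f^*\eta=Z^*\omega$. Given $\alpha\in H_2(X^\circ)$, write $m\alpha=f_*\alpha'$ in $H_2(X)$. We get
\[ m\int_\alpha\eta=\int_{\alpha'}f^*\eta=\int_{\alpha'}Z^*\omega\in\Lambda. \]
Taking periods thus defines a homomorphism
\[ M_L\longrightarrow\operatorname{Hom}\big(H_2(X^\circ),\tfrac1m\Lambda\big). \]
It is injective by Observation \ref{open}, and its target is finitely generated.
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to produce many elements of $M$, which we do by pulling $\Gamma$ back along isogenies.

\begin{Prop}\label{rank}
The group $M$ has infinite rank.
\end{Prop}
\begin{proof}
Take $X=X_K$, with $\Delta$ and $u$ as in (\ref{tate}). Since every holomorphic $1$-form on $X_s$ ($s\neq0$) is a multiple of $dw/w$, we can write
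\[ u^*\omega_0=h(s)\,\frac{ds}{s}\wedge\frac{dw}{w}. \]
As $u^*\omega_0$ is holomorphic and non-zero, $h$ is holomorphic on $\Delta$ and vanishes at $0$ to some finite order $v\ge1$. The function $h(s^N)$ vanishes to order $Nv$. Hence the functions $h(s^N)$, $N\ge1$, are linearly independent over $\cit$, and they remain so on any disc in $\Delta$. We fix $r\geq 1$ and realize the first $r$ of them, up to non-zero constants, by elements of $M$.

Regard $t$ as a function of $s\in\Delta$ and put $t_N(s)=t(s^N)$. For $s\ne0$, the map $w\mapsto w^N$ induces a cyclic isogeny $X_s\to X_{s^N}$ of degree $N$. So $J(t)$ and $J(t_N)$ satisfy the modular equation of level $N$. Since $J$ is not constant, the field $L_0=\cit(t_1,\dots,t_r)$ of meromorphic functions on $\Delta$ is finite over $K=\cit(t_1)$, and we embed it in $\Kb$ over $K$. By the modular equation again, there is a finite extension $L$ of $L_0$ over which, for each $N\le r$, the curve $\E$ has an isogeny of degree $N$ to the curve obtained from (\ref{pencil}) by replacing $t$ with $t_N$. On a suitable model $X'$ over $L$, these isogenies define morphisms
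\[ g_N:X'\to X\quad\text{lying over}\quad t_N:B_L\to\pit^1. \]
By (\ref{nonzero}), the cycle $Z_N=(g_N\times \mathrm{id}_S)^*\Gamma\in CH^2(X'\times S)$ satisfies $Z_N^*\omega=2g_N^*\omega_0$. Thus $2g_N^*\omega_0\in M$.

To compute these forms, choose a small disc $D\subset\Delta\setminus\{0\}$ around a general point, and lift the map $(t_1,\dots,t_r):D\to B_{L_0}$ to $B_L$. Over this lift, the projection identifies $X'$ with $\pi^{-1}(D)\subset X$, and $g_N$ becomes a holomorphic family of isogenies $X_s\to X_{s^N}$ of degree $N$. For all but countably many $s\in D$, the curve $X_s$ has no complex multiplication. For such $s$ we have $\operatorname{Hom}(X_s,X_{s^N})\cong\zit$, so the only isogenies of degree $N$ are $w\mapsto w^{\pm N}$. By the identity theorem, $g_N(u(s,w))=u(s^N,w^{\pm N})$ on all of $D\times\cit^*$, with a fixed sign. Therefore
\[ u^*g_N^*\omega_0=\pm N^2\,h(s^N)\,\frac{ds}{s}\wedge\frac{dw}{w}\qquad\text{on }D\times\cit^*, \]
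and the elements $2g_1^*\omega_0,\dots,2g_r^*\omega_0$ of $M$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The groups $M_L$ are torsion-free. By Corollary \ref{fg} they are free of finite rank, and by Proposition \ref{rank} their ranks are unbounded. The quotient $M/M_L$ is torsion-free too, since it embeds in the complex vector space $\Omega^2_{F/\cit}/V_L$. Hence
\[ M_L\otimes\zit/\ell\longrightarrow M\otimes\zit/\ell \]
is injective for every prime $\ell$. It follows that $M\otimes\zit/\ell$ is infinite, and so is $CH^2(A)\otimes\zit/\ell$, which surjects onto it.

Now let $E_1,\dots,E_n$ be very general, and apply the above to $S=E_2\times E_3$. Let $k\subset\cit$ be the algebraic closure of $\qit(j(E_2),j(E_3))$, so that $S$ is defined over $k$. Both $J(t)\in\Kb$ and $j(E_1)\in\cit$ are transcendental over $k$. The fields $\Kb$ and $\cit$ are algebraically closed, of transcendence degree $2^{\aleph_0}$ over the countable field $k$. So there is a $k$-isomorphism $\Kb\cong\cit$ sending $J(t)$ to $j(E_1)$. It yields an isomorphism of schemes $A\cong E_1\times E_2\times E_3$, and hence of their Chow groups. This settles the case $n=3$.

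In general, write $E_1\times\dots\times E_n=A\times Y\times Y'$, where $Y$ is a product of $d-2$ of the remaining curves and $Y'$ is the product of the other $n-d-1$. The map
\[ CH^2(A)\to CH^d(A\times Y\times Y'),\qquad z\mapsto z\times[0]\times[Y'] \]
has a left inverse: restrict to $A\times Y\times\{0\}$ and push forward to $A$. So $CH^2(A)$ is a direct summand of $CH^d(E_1\times\dots\times E_n)$, and the theorem follows.
\end{proof}

\section{Appendix}
The following refinement is not needed for Theorem \ref{main}.

\begin{Prop}
Let $E_1,\dots,E_n$ be complex elliptic curves such that $j(E_1)$ is transcendental over $\qit(j(E_2),j(E_3))$, and let $2\le d\le n-1$. Then $CH^d(E_1\times\dots\times E_n)$ has a direct summand that is free Abelian of countably infinite rank.
\end{Prop}
\begin{proof}
By the proof of Theorem \ref{main}, it suffices to treat $CH^2(A)$. An element of $M_L$ that is divisible in $M$ by every positive integer has the same property in $M_L$, so it is zero. Algebraically trivial cycles form a divisible subgroup of $CH^2(A)$, generated by images of Jacobians, and $\Phi$ therefore kills them. The quotient of $CH^2(A)$ by this subgroup is countable, because the Chow varieties of $A$ have countably many components in all. So $M$ is countable, and $M=\bigcup_iM_{L_i}$ for some tower $L_1\subset L_2\subset\cdots$. The groups $M_{L_1}$ and $M_{L_{i+1}}/M_{L_i}$ are finitely generated and torsion-free. Hence $M$ is free, of countably infinite rank by Proposition \ref{rank}, and the surjection $\Phi:CH^2(A)\to M$ splits.
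\end{proof}

\end{document}
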